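\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\textbf{\large A short proof of classical solvability of the two-phase
Stefan problem for degenerate parabolic equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

We give a new proof of Degtyarev's theorem that the multidimensional
two-phase Stefan problem for porous medium equations has a unique
classical solution for a short time. A harmonic extension of the height of
the interface reduces the problem to two scalar linear equations, which are
solved in succession, the first by a barrier and the second by an explicit
integral. Only the classical theory of uniformly elliptic and uniformly
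parabolic equations is quoted. The proof also shows that the initial data
need not be smoother than the solution.

\bigskip

Key words: Stefan problem, porous medium equation, weighted H\"older
spaces, harmonic extension, maximum principle.

\section{The problem and the main result}\label{s1}

For uniformly parabolic equations, local classical solutions of the Stefan
problem have been constructed by several methods; see
\cite{Han,Mei,Baz,PSS,HNS}. For equations of porous medium type the
diffusion vanishes exactly on the unknown interface, and these results do
not apply. A degenerate elliptic-parabolic problem was treated in
\cite{BD}. The multidimensional problem with two degenerate phases was
solved by Degtyarev \cite{D}. We know of no other proof of his theorem, and
our purpose is to give a simpler one.

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded domain whose boundary
has two components $\Gamma^+$ and $\Gamma^-$. Let a closed hypersurface
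$\Gamma\subset\Omega$ split it into domains $\Omega^\pm$ with
$\partial\Omega^\pm=\Gamma\cup\Gamma^\pm$. For these fixed sets the
subscript $T$ means the product with $[0,T]$. We look for a hypersurface
$S_T\subset\Omega_T$, equal to $\Gamma$ at $t=0$ and splitting $\Omega_T$
into parts $Q_T^\pm$ adjacent to $\Gamma_T^\pm$, and for functions
$u^\pm(y,t)$ in $Q_T^\pm$. We put $v^\pm=|u^\pm|^{m-1}u^\pm$, so that
$|u^\pm|^{m-1}\nabla u^\pm=\nabla v^\pm/m$. The problem is
\begin{gather}
u^\pm_t=\frac{a^\pm}{m}\Delta v^\pm\quad\text{in }Q_T^\pm,\label{eq}\\
v^+=v^-=0,\qquad
\frac1m(a^+\nabla v^+-a^-\nabla v^-)\cdot\mathbf n_y=k\,\mathbf n_t
\quad\text{on }S_T,\label{stefan}\\
v^\pm=h^\pm\quad\text{on }\Gamma^\pm_T,\qquad
v^\pm(\cdot,0)=v_0^\pm .\label{data}
\end{gather}
Here $m>1$ and $a^\pm,k>0$ are constants, $(\mathbf n_y,\mathbf n_t)$ is a
normal to $S_T$, and $h^\pm$ are given for $0\le t\le T_*$. Throughout,
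$T\le T_*\le1$. A solution is \emph{classical} if $S_T$ is of class $C^1$,
$v^\pm$ and $\nabla v^\pm$ are continuous in $\overline{Q^\pm_T}$,
$u_t^\pm$ and $D^2v^\pm$ are continuous inside, and
\eqref{eq}--\eqref{data} hold pointwise.

We fix the exponents
\[
\alpha=\frac{m-1}m,\qquad 0<\gamma<\min\{\alpha,1-\alpha\},\qquad
\beta=\gamma\Big(1-\frac\alpha2\Big),\qquad \kappa=1+\beta-\alpha .
\]
They satisfy $\gamma/2<\beta<\gamma<1-\alpha<\kappa<1$ and
$\beta/(2-\alpha)=\gamma/2$. The letters $C$ and $\nu$ denote positive
constants that do not depend on $T$.

Assume that $\Gamma,\Gamma^\pm\in C^{3+\gamma}$. Let $\lambda$ be the
signed distance to $\Gamma$, positive in $\Omega^+$, and let
$n=\nabla\lambda$. Fix a small $\delta\in(0,T_*]$ such that the layer
$|\lambda|\le6\delta$ lies in $\Omega$ and carries the normal coordinates
$x=\omega+\lambda n(\omega)$, $\omega\in\Gamma$. Let $d$ be a smooth
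concave function of $|\lambda|$ that equals $|\lambda|$ for
$|\lambda|\le4\delta$ and is constant for $|\lambda|\ge5\delta$. We take
$\delta$ so small that
\begin{equation}\label{barrier}
-\Delta d^\beta=\beta(1-\beta-d\,\Delta d)\,d^{\beta-2}\ge\nu d^{\beta-2}
\qquad\text{for }0<d\le2\delta .
\end{equation}
Let $\chi(x)$ be smooth, with $\chi=1$ for $d\le2\delta$ and $\chi=0$ for
$d\ge3\delta$.

We write $|\cdot|_l$ for the norm of $C^l$ in the space variables, and
$C^{l_1,l_2}$ for the H\"older space of order $l_1$ in $x$ and $l_2$ in
$t$. The weighted spaces of \cite{D,KL}, which go back to \cite{DH}, are
built on
\[
s(x,\bar x)=\frac{|x-\bar x|}{(d(x)+d(\bar x)+|x-\bar x|)^{\alpha/2}} .
\]
In boundary charts this is comparable to the distance used in \cite{D},
because $|x_N-\bar x_N|\le x_N+\bar x_N$. The spaces
$Y^\pm=C_s^{\gamma,\gamma/2}(\overline{\Omega^\pm_T})$ and
$X^\pm=C_s^{2+\gamma,1+\gamma/2}(\overline{\Omega^\pm_T})$ have the norms
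\begin{gather*}
\|F\|_Y=\sup|F|+\sup\frac{|F(x,t)-F(\bar x,\bar t)|}
{s(x,\bar x)^\gamma+|t-\bar t|^{\gamma/2}},\\
\|w\|_X=\|w\|_Y+\|\nabla w\|_Y+\|w_t\|_Y+\|d^\alpha D^2w\|_Y .
\end{gather*}
The time-independent elements of $X^\pm$ form
$C_s^{2+\gamma}(\overline{\Omega^\pm})$. On $\Gamma_T$ we use
$Z=C^{\kappa,\kappa/(2-\alpha)}(\Gamma_T)$ and the space $P$ of functions
$\rho$ with $\rho(\cdot,0)=0$ and
\[
\|\rho\|_P=\sup_t|\rho(\cdot,t)|_{1+\kappa}+\|\rho_t\|_Z<\infty .
\]

The assumptions on the data are
\begin{equation}\label{hyp}
\begin{gathered}
v_0^\pm\in C_s^{2+\gamma}(\overline{\Omega^\pm}),\qquad
h^\pm\in C^{2+\gamma,1+\gamma/2}(\Gamma^\pm_{T_*}),\qquad \pm h^\pm\ge\nu,\\
\pm v_0^\pm>0\ \text{ in }\Omega^\pm,\qquad
v_0^\pm=0\ \text{ and }\ \partial_nv_0^\pm\ge\nu\ \text{ on }\Gamma .
\end{gathered}
\end{equation}
Put $\mu^\pm=a^\pm|v_0^\pm|^\alpha$ and $c^\pm=a^\pm/(km)$. The initial
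velocity of the interface is
$\rho_1=c^-\partial_nv_0^--c^+\partial_nv_0^+$, and the compatibility
conditions up to the first order are
\begin{equation}\label{comp}
\begin{gathered}
\mu^\pm\Delta v_0^\pm+\rho_1\partial_nv_0^\pm=0\quad\text{on }\Gamma,\\
v_0^\pm=h^\pm(\cdot,0),\qquad\mu^\pm\Delta v_0^\pm=h_t^\pm(\cdot,0)
\quad\text{on }\Gamma^\pm .
\end{gathered}
\end{equation}

For a function $\varphi$ on $\Gamma$, let $H\varphi$ be harmonic in each of
$\Omega^\pm$, equal to $\varphi$ on $\Gamma$ and to $0$ on $\Gamma^\pm$.
Its restrictions to $\overline{\Omega^\pm}$ are $H^\pm\varphi$. As in
\cite{Han,D}, the interface is described by its height $\rho$ over
$\Gamma$:
\begin{equation}\label{erho}
S_T=e_\rho(\Gamma_T),\qquad
e_\rho(x,t)=\big(x+E\rho(x,t)\,n(x),\,t\big),\qquad E\rho=\chi H\rho .
\end{equation}

\begin{theorem}\label{main}
Let $\Gamma,\Gamma^\pm\in C^{3+\gamma}$, and let \eqref{hyp} and
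\eqref{comp} hold. Then for some $T>0$ the problem
\eqref{eq}--\eqref{data} has exactly one classical solution on $[0,T]$. Its
interface has the form \eqref{erho}, and
\begin{gather}
\rho\in C^{2+\beta-\alpha,\frac{2+\beta-\alpha}{2-\alpha}}(\Gamma_T),\qquad
\rho_t\in C^{1+\beta-\alpha,\frac{1+\beta-\alpha}{2-\alpha}}(\Gamma_T),
\label{reg1}\\
E\rho|_{\overline{\Omega^\pm_T}}\in X^\pm,\qquad
v^\pm\circ e_\rho\in X^\pm .\label{reg2}
\end{gather}
The last inclusion remains true if $E\rho$ is replaced by any other
extension of $\rho$ of class $X^\pm$ for which $e_\rho$ is a diffeomorphism
of $\overline{\Omega_T^\pm}$ onto $\overline{Q_T^\pm}$.
\end{theorem}

This contains Theorem 1.1 of \cite{D}, which assumes smoothness of order
$4+\gamma$ for $\Gamma$, $\Gamma^\pm$, $h^\pm$, and
$v_0^\pm\in C_s^{2+\gamma'}$ with $\gamma'>\gamma$. The last sentence of
Theorem \ref{main} shows that the choice of the operator $E$ is immaterial.

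The proof in \cite{D} treats the linearized Stefan problem as a coupled
system. It starts from the degenerate Schauder theory of Kim and Lee
\cite{KL}, estimates a two-phase model problem by comparison functions in
additional variables, freezes coefficients, and obtains existence by
regularizing the Stefan condition. We need none of these steps, for the
following reason. The extension $U$ of $\rho$ enters the linearized
equations in $\Omega^\pm$ through $U_t-\mu^\pm\Delta U$. If $U$ is
harmonic, only $U_t$ remains. This term has the regularity of $\rho_t$,
which is better than that of $Y^\pm$, so it is of lower order. The
principal part of the system is then triangular.

Section \ref{s2} collects elementary facts about the spaces. Section
\ref{s3} solves the two diagonal problems and contains the main arguments.
In Sections \ref{s4} and \ref{s5} we pass to the fixed domain and estimate
the nonlinear terms. Section \ref{s6} finishes the proof.

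Several ingredients are borrowed. Harmonic changes of variables are used
for the nondegenerate Stefan problem, in Sobolev spaces, in \cite{HNS}.
Comparison of the Stefan problem with the Hele-Shaw problem is the subject
of \cite{SF}, and equations like \eqref{hs} below are treated by semigroup
methods in \cite{ES}. Our formula for \eqref{hs} adapts the classical
integration along an oblique direction \cite[Section 6.7]{GT}. Theorem
\ref{dir} is essentially the estimate of \cite{KL} combined with the trace
estimate of \cite{D}; see \cite{KLY,JTXZ} for related Schauder theories.
We prove it directly, estimating $w_t$ first and then using elliptic theory
at each time, in the spirit of \cite{JRX}. Lemmas \ref{local} and \ref{ext}
have counterparts in \cite[Section 2]{D}. The uniqueness argument is
Oleinik's; see \cite[Chapter 5]{V}.

\section{Auxiliary results on the weighted spaces}\label{s2}

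From now on $\mathcal O$ is either of the domains $\Omega^\pm$, and we omit
the sign $\pm$ when possible. Besides the maximum principle and the
interpolation inequalities for H\"older norms, we use the following
classical facts.

\medskip\noindent
(H) For $l\in[0,1)\cup(1,2)$ and integers $j$ with $l<j\le3$, we have in
$\mathcal O$
\[
|H\varphi|_l\le C|\varphi|_l,\qquad
|D^jH\varphi|\le C|\varphi|_l\,d^{\,l-j}.
\]
See \cite{GH} and \cite[Chapters 2, 6 and 8]{GT}.

\medskip\noindent
(S) Let $0<\theta<1$, and let $a(x)\ge\nu$ be of class $C^\theta$ in a
bounded $C^{2+\theta}$ domain. Consider $w_t-a\Delta w=f\in
C^{\theta,\theta/2}$ with zero initial value and boundary value
$\varphi\in C^{2+\theta,1+\theta/2}$, where $\varphi=0$ and $\varphi_t=f$
on the boundary at $t=0$. There is a unique solution in
$C^{2+\theta,1+\theta/2}$, and its norm is bounded by those of $f$ and
$\varphi$. The estimate is also local. The norm of any solution of this
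class in a subcylinder is bounded by $\sup|w|$ and the norm of $f$ in a
larger subcylinder, plus the norms of the initial and boundary values on
the part of the parabolic boundary that the latter meets. See
\cite[Chapter IV, Theorems 5.2 and 10.1]{LSU}.

\subsection{A local description of the norm}

Since $d$ is $1$-Lipschitz, the definition of $s$ gives
\begin{equation}\label{s}
s(x,\bar x)^\gamma\asymp
\min\big\{|x-\bar x|^\beta,\ d(x)^{\beta-\gamma}|x-\bar x|^\gamma\big\}.
\end{equation}
In particular $C^{\gamma,\gamma/2}\subset Y\subset C^{\beta,\gamma/2}$ and
$d^\alpha\in Y$. Also $\|F_1F_2\|_Y\le\|F_1\|_Y\|F_2\|_Y$.

\begin{lemma}\label{local}
Let $|F|\le1$ in $\mathcal O$, respectively in $\mathcal O_T$.

{\rm(a)} Let $0<\theta<\sigma\le1$. If
$|F(x)-F(\bar x)|\le d(x)^{\theta-\sigma}|x-\bar x|^\sigma$ whenever
$|x-\bar x|\le d(x)/4$, then $|F|_\theta\le C$. In particular
$|F|_\theta\le C$ if $|\nabla F|\le d^{\theta-1}$.

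{\rm(b)} If $|F(x,t)-F(\bar x,\bar t)|\le
d(x)^{\beta-\gamma}|x-\bar x|^\gamma+|t-\bar t|^{\gamma/2}$ whenever
$|x-\bar x|\le d(x)/4$ and $|t-\bar t|\le(d(x)/4)^{2-\alpha}$, then
$\|F\|_Y\le C$.
\end{lemma}

\begin{proof}
(a) Summing over the heights $(3/4)^jh$, we see that $F$ oscillates by at
most $Ch^\theta$ on a normal segment $0<d\le h$, where $h\le\delta$. It
remains to consider $r=|x-\bar x|>d(x)/4$. Lift both points along the
normals to the height $h=C_1r$. For a large fixed $C_1$ the lifted points
are at distance at most $h/4$, so $|F(x)-F(\bar x)|\le Cr^\theta$. If
$h>\delta$, use $|F|\le1$ instead.

(b) By (a), $|F(\cdot,t)|_\beta\le C$, and \eqref{s} gives the estimate in
$x$. If $h=4|t-\bar t|^{1/(2-\alpha)}$ exceeds $d(x)$, lift $x$ to the
height $h$, where the hypothesis applies. This changes $F$ by at most
$Ch^\beta\le C|t-\bar t|^{\gamma/2}$. The case $h>\delta$ is again trivial.
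\end{proof}

Lower order terms will belong to
$Y'=C^{1-\alpha,(1-\alpha)/2}(\overline{\mathcal O_T})\subset Y$. If
$F(\cdot,0)=0$, the increments of $F$ over a parabolic distance $r$ are at
most $C\|F\|_{Y'}\min\{r,\sqrt T\}^{1-\alpha}$. Hence
\begin{equation}\label{small}
\|F\|_Y\le CT^{(1-\alpha-\gamma)/2}\|F\|_{Y'}\qquad\text{if }F(\cdot,0)=0 .
\end{equation}

\begin{lemma}\label{lower}
If $|w|+|w_t|+d^\alpha|D^2w|\le1$ in $\mathcal O_T$, then
$\|w\|_{Y'}+\|\nabla w\|_{Y'}\le C$. If also $w=0$ on $\Gamma_T$, then
$\|w/d\|_{Y'}\le C$.
\end{lemma}

\begin{proof}
The gradient is bounded, since $d^{-\alpha}$ is integrable along the
normals. By Lemma \ref{local}(a), $|w(\cdot,t)|_{2-\alpha}\le C$.
Interpolation between $C^0$ and $C^{2-\alpha}$ gives
$|w(\cdot,t)-w(\cdot,\bar t)|_1\le C|t-\bar t|^{(1-\alpha)/(2-\alpha)}$.
For the last claim write
$w/\lambda=\int_0^1\partial_nw(\omega+\sigma\lambda n,t)\,d\sigma$ near
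$\Gamma$.
\end{proof}

\subsection{Traces on $\Gamma$}

\begin{lemma}\label{poisson}
If $u\in C(\overline{\mathcal O})\cap C^2(\mathcal O)$, $u=0$ on
$\partial\mathcal O$ and $|\Delta u|\le d^{\kappa-1}$, then
$|u|_{1+\kappa}\le C$.
\end{lemma}

\begin{proof}
The integral of $|\Delta u|$ over the part of $\mathcal O$ in any ball of
radius $r$ is at most $Cr^{N-1+\kappa}$. Let $\Pi$ be the Newton potential
of $\Delta u$. Splitting into dyadic annuli, we get $|\Pi|_1\le C$ and, for
$|x-\bar x|=r$,
\[
|\nabla\Pi(x)-\nabla\Pi(\bar x)|\le C\sum_{2^j\le8r}2^{j\kappa}
+Cr\sum_{2^j\ge r}2^{j(\kappa-1)}\le Cr^\kappa .
\]
The function $u-\Pi$ is harmonic with boundary values $-\Pi\in
C^{1+\kappa}$. By Kellogg's theorem \cite[Section 8.11]{GT},
$|u-\Pi|_{1+\kappa}\le C|\Pi|_{1+\kappa}$.
\end{proof}

\begin{lemma}\label{trace}
Let $u\in C(\overline{\mathcal O})\cap C^2(\mathcal O)$, $|u|\le1$ and
$u|_\Gamma=0$. Suppose that $|d^\alpha\Delta u-\phi(\omega)|\le d^\beta$
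for $d\le4\delta$, where $|\phi|_\beta\le1$ on $\Gamma$. Then
$|\partial_nu|_\kappa\le C$ on $\Gamma$, and for $z\in\Gamma$ and
$d(x)\le2\delta$
\begin{equation}\label{exp}
|u(x)-\pi_z(x)|\le C|x-z|^{1+\kappa},\qquad
\pi_z=\partial_nu(z)\,\lambda+c_\alpha\phi(z)\,d^{2-\alpha},
\end{equation}
where $c_\alpha=1/((2-\alpha)(1-\alpha))$.
\end{lemma}

\begin{proof}
Put $\tilde u=\chi\,(u-c_\alpha d^{2-\alpha}H\phi)$. Near $\Gamma$ we have
$c_\alpha\Delta d^{2-\alpha}=d^{-\alpha}+O(d^{1-\alpha})$, and (H) gives
$|H\phi-\phi(\omega)|+d|\nabla H\phi|\le Cd^\beta$. On the support of
$\nabla\chi$ the interior gradient estimate bounds $\nabla u$. Therefore
$|\Delta\tilde u|\le Cd^{\beta-\alpha}=Cd^{\kappa-1}$, and
$|\tilde u|_{1+\kappa}\le C$ by Lemma \ref{poisson}. On $\Gamma$ we have
$\tilde u=0$ and $\partial_n\tilde u=\partial_nu$. So Taylor's formula gives
$\tilde u(x)=\partial_nu(z)\lambda(x)+O(|x-z|^{1+\kappa})$. Finally,
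$d(x)^{2-\alpha}|H\phi(x)-\phi(z)|\le C|x-z|^{1+\kappa}$.
\end{proof}

Lemmas \ref{lower} and \ref{trace} apply to a multiple of $v_0^\pm$, with
$\phi$ the trace of $d^\alpha\Delta v_0^\pm$. By \eqref{hyp},
$|v_0^\pm|/d\ge\nu$. Consequently
\begin{equation}\label{coef}
A^\pm:=\mu^\pm/d^\alpha\in C^\gamma(\overline{\Omega^\pm}),\qquad
b^\pm:=c^\pm\partial_nv_0^\pm\in C^\kappa(\Gamma),\qquad A^\pm,b^\pm\ge\nu ,
\end{equation}
and $\rho_1=b^--b^+\in C^\kappa(\Gamma)$.

\subsection{The extension from $\Gamma_T$}

\begin{lemma}\label{ext}
Let $U=H^\pm\rho$. Then
\[
\|\nabla U|_{\Gamma_T}\|_Z\le C\sup_t\big(|\rho|_{1+\kappa}+|\rho_t|_\kappa\big),
\qquad \|U\|_X+\|U_t\|_{Y'}\le C\|\rho\|_P .
\]
\end{lemma}

\begin{proof}
Suppose $|\rho|_{1+\kappa}+|\rho_t|_\kappa\le1$ for all $t$. By (H), the
difference $U(\cdot,t)-U(\cdot,\bar t)$ is $O(1)$ in $C^{1+\kappa}$ and
$O(|t-\bar t|)$ in $C^\kappa$. Hence it is $O(|t-\bar t|^\kappa)$ in $C^1$,
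which proves the first estimate.

Now let $\|\rho\|_P\le1$. By (H) with $l=0$ and $l=\kappa$, the function
$U_t=H\rho_t$ is bounded in $C^{\kappa,\kappa/(2-\alpha)}\subset Y'$. For
$F=d^\alpha D^2U$, (H) gives $|F|\le Cd^\beta$ and
$|\nabla F|+|F_t|\le Cd^{\beta-1}$. So Lemma \ref{local}(b) bounds $F$ in
$Y$, and Lemma \ref{lower} bounds $U$ and $\nabla U$.
\end{proof}

\section{Two linear problems}\label{s3}

\subsection{The Cauchy--Dirichlet problem for the degenerate equation}

\begin{theorem}\label{dir}
Let $f\in Y$ and $\varphi\in C^{2+\gamma,1+\gamma/2}(\Gamma^\pm_{T_*})$.
Suppose that at $t=0$ we have $f=0$ on $\Gamma$, and $\varphi=0$,
$\varphi_t=f$ on $\Gamma^\pm$. Then the problem
\[
w_t-Ad^\alpha\Delta w=f\ \text{ in }\mathcal O_T,\qquad
w|_{\Gamma_T}=0,\quad w|_{\Gamma_T^\pm}=\varphi,\quad w(\cdot,0)=0
\]
has a unique solution $w\in X$, and
$\|w\|_X+\|\partial_nw\|_Z\le
C(\|f\|_Y+\|\varphi\|_{C^{2+\gamma,1+\gamma/2}})$.
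\end{theorem}

\begin{proof}
Uniqueness follows from the maximum principle. Extending $f$ by
$f(\cdot,T)$, we may assume $T=T_*$. We also assume that $f$ and $\varphi$
have norms at most $1$. For $0\le\varepsilon\le1$ put
$L_\varepsilon=\partial_t-A(d^\alpha+\varepsilon)\Delta$. We work in the
cylinders
\[
Q=B_r(x_0)\times[t_1,t_1+\tau]\subset\mathcal O_T,\qquad
2r=d(x_0)\le\delta,\qquad
\tau=\frac{r^2}{r^\alpha+\varepsilon}\le r^{2-\alpha}.
\]
In the variables $(x-x_0)/r$, $(t-t_1)/\tau$ the operator
$\tau L_\varepsilon$ satisfies the assumptions of (S) with $\theta=\gamma$,
uniformly in $Q$ and $\varepsilon$. Let $|\cdot|_Q$ be the norm of
$C^{\gamma,\gamma/2}$ in these variables. By \eqref{s},
\begin{equation}\label{osc}
|F-F(x_0,t_1)|_Q\le Cr^\beta\|F\|_Y .
\end{equation}

\emph{Step 1: the time derivative.} Let $\varepsilon>0$. By (S), the
problem with $L_\varepsilon$ in place of $L_0$ has a solution
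$w\in C^{2+\beta,1+\beta/2}(\overline{\mathcal O_T})$. Applying (S) to $w$
times a cut-off function, we see that it is of class
$C^{2+\gamma,1+\gamma/2}$ away from $\Gamma$. The maximum principle gives
$|w|\le2$. Hence, on each set $\{d\ge d_0\}$ with $d_0>0$, $w$ is bounded
in $C^{2+\gamma,1+\gamma/2}$ uniformly in $\varepsilon$. We claim that
\begin{equation}\label{wt}
|w_t|\le Kd^\beta
\end{equation}
with $K$ independent of $\varepsilon$.

For large $K$ we have $|w_t|\le Kd^\beta/2$ on $\Gamma_T$, on
$\{d\ge\delta\}$, and at $t=0$, where $w_t=f$. Suppose that
$w_t-Kd^\beta$ has a positive maximum $M$ at $(x_0,t_0)$. Then
$0<d(x_0)<\delta$ and $t_0>0$. Take the cylinder $Q$ with
$t_1=\max\{0,t_0-\tau\}$. Let $\bar w$ solve
$L_\varepsilon\bar w=f-f(\cdot,t_1)$ in $Q$ and vanish on its parabolic
boundary. By (S) and \eqref{osc}, $|\bar w_t|\le C_1r^\beta$. Moreover
$\bar w_t=0$ on the parabolic boundary.

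Neither the coefficient of $L_\varepsilon$ nor
$L_\varepsilon(w-\bar w)=f(\cdot,t_1)$ depends on $t$. Taking difference
quotients, we find that the continuous function $q=w_t-\bar w_t$ solves
$L_\varepsilon q=0$ in $Q$. In $Q\cap\{t\le t_0\}$ we compare it with
\[
\Psi=M+K(d^\beta-\nu_1r^\beta\zeta),\qquad
\zeta=1-\frac{|x-x_0|^2}{r^2}-\frac{t_0-t}\tau .
\]
By \eqref{barrier}, $L_\varepsilon d^\beta\ge\nu r^\beta/\tau$, while
$|L_\varepsilon\zeta|\le C/\tau$. So $L_\varepsilon\Psi\ge0$ for a small
fixed $\nu_1\le1/2$. On the lateral boundary, and on the bottom if $t_1>0$,
we have $\zeta\le0$, so $q=w_t\le M+Kd^\beta\le\Psi$. If $t_1=0$, then on
the bottom $q=w_t\le Kd^\beta/2\le\Psi$, because $d\ge r$ and $\zeta\le1$.
Thus $q\le\Psi$. At $(x_0,t_0)$ this gives
\[
M+Kd^\beta=w_t\le\Psi+C_1r^\beta=M+Kd^\beta-(K\nu_1-C_1)r^\beta ,
\]
which is false if $K>C_1/\nu_1$. The same argument applies to $-w$, and
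\eqref{wt} follows.

Along a sequence $\varepsilon\to0$ the solutions converge to a solution of
$L_0w=f$ with the same bounds. It vanishes on $\Gamma_T$, since \eqref{wt}
implies $|w|\le Kd^\beta$. From now on $\varepsilon=0$ and
$\tau=r^{2-\alpha}$.

\emph{Step 2: the normal derivative.} Put $\phi=-f/A\in Y$. By \eqref{wt},
\[
d^\alpha\Delta w=\phi+w_t/A=\phi(\omega,t)+O(d^\beta).
\]
So Lemma \ref{trace} applies at each time, and $|\partial_nw|_\kappa\le C$.
Let $|t-\bar t|=h^{2-\alpha}$ with $h\le\delta$. Subtract the expansions
\eqref{exp} at the times $t$ and $\bar t$, taken at the point
$z\pm hn(z)\in\mathcal O$. Using \eqref{wt}, we get
\[
h\,|\partial_nw(z,t)-\partial_nw(z,\bar t)|\le
C\big(h^{1+\kappa}+h^\beta|t-\bar t|+h^{2-\alpha}|t-\bar t|^{\gamma/2}\big)
\le Ch^{1+\kappa}.
\]
Hence $\|\partial_nw\|_Z\le C$.

\emph{Step 3: the norm in $X$.} Take any cylinder $Q$ as above. Let
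$z=\omega(x_0)$, and let $\pi(x)$ be the function $\pi_z$ associated with
$w(\cdot,t_1)$. By \eqref{exp} and \eqref{wt},
$|w-\pi|\le Cr^{1+\kappa}=C\tau r^\beta$ in $Q$. Differentiation gives
\begin{equation}\label{pi}
d^\alpha D^2\pi=\phi(z,t_1)\,n\otimes n+d^\alpha\,\Xi(x),\qquad
|\Xi|_\gamma\le C\quad\text{in }\{d\le2\delta\}.
\end{equation}
Therefore
$L_0(w-\pi)=A\big(\phi(z,t_1)-\phi+d^\alpha\operatorname{tr}\Xi\big)$. By
\eqref{osc}, the bound $|\phi(x_0,t_1)-\phi(z,t_1)|\le Cr^\beta$ and the
inequality $\alpha>\beta$, we have $|L_0(w-\pi)|_Q\le Cr^\beta$. The local
estimate in (S) now yields, in the same rescaled variables,
\[
|w_t|_{Q'}+|d^\alpha D^2(w-\pi)|_{Q'}\le Cr^\beta,\qquad
Q'=B_{r/2}(x_0)\times[t_1+\tau/2,\,t_1+\tau].
\]
If $t_1=0$, then $\pi=0$ and $w(\cdot,0)=0$, so this holds with
$Q'=B_{r/2}(x_0)\times[0,\tau]$. By \eqref{pi}, $d^\alpha D^2\pi$ is
bounded in $C^\gamma$. Thus $w_t$ and $d^\alpha D^2w$ satisfy, up to a
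constant factor, the hypotheses of Lemma \ref{local}(b) for
$d(x)\le\delta$. For $d(x)>\delta$ they do so by Step 1. Hence they are
bounded in $Y$, and Lemma \ref{lower} bounds $w$ and $\nabla w$.
\end{proof}

\subsection{The equation for the interface}

With $b^\pm$ from \eqref{coef}, consider on $\Gamma_T$ the equation
\begin{equation}\label{hs}
\rho_t+\Lambda\rho=g,\qquad
\Lambda\rho=-b^+\partial_nH^+\rho+b^-\partial_nH^-\rho .
\end{equation}
If $\Gamma$ is a hyperplane and $b^\pm$ are constant, the harmonic
extension of $\rho$ solves a transport equation in the normal direction,
with speed $b^++b^-$. In general we use the solution of that transport
equation as an approximate solution.

\begin{theorem}\label{int}
For all small $T$ there is a linear operator $\mathcal S:Z\to P$, of norm
at most $C$, such that $\rho=\mathcal Sg$ solves \eqref{hs}.
\end{theorem}

\begin{proof}
We first work in the Banach space $\mathcal B$ of continuous functions $g$
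on $\Gamma_T$ with finite norm $\sup_t|g|_\kappa$. Let this norm be at most
$1$, and put $\hat g=H^+g$. Given
$0<\varepsilon\le\frac12\min(b^++b^-)$, choose $b\in C^2(\Gamma)$ with
$|b-b^+-b^-|_0\le\varepsilon$, and put $M=1+|b|_2$. Assume that
$MT^\kappa\le1$ and $T\max b\le\delta$. The constants below do not depend
on $\varepsilon$ or $M$.

For $x=\omega+\lambda n$ with $|\lambda|\le3\delta$ define
\[
W(x,t)=\int_0^t\hat g\big(y_\sigma(x),t-\sigma\big)\,d\sigma,\qquad
y_\sigma(x)=\omega+\big(|\lambda|+\sigma b(\omega)\big)n(\omega).
\]
Let $\rho=\mathcal Kg$ be the trace of $W$ on $\Gamma_T$, and let $W^\pm$
be the restrictions of $W$ to the two sides. We have $y_\sigma=x+\sigma bn$
for $\lambda>0$ and $y_\sigma=x-2\lambda n+\sigma bn$ for $\lambda<0$. So
on either side the first and second derivatives of $y_\sigma$ are bounded
by $C$. Moreover, $Dy_\sigma$ differs from the orthogonal matrix $I$ or
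$I-2n\otimes n$ by at most $CM(d+\sigma)$. Since
$d(y_\sigma)\ge\nu(d+\sigma)$, (H) gives
$|D^j\hat g(y_\sigma)|\le C(d+\sigma)^{\kappa-j}$ for $j=1,2$. As $\hat g$
is harmonic, it follows that
$|\Delta(\hat g\circ y_\sigma)|\le CM(d+\sigma)^{\kappa-1}$. Integrating in
$\sigma$, we obtain
\begin{equation}\label{W}
|W|+|\nabla W|\le CT^\kappa,\qquad |D^2W|\le Cd^{\kappa-1},\qquad
|\Delta W|\le CMT^\kappa .
\end{equation}
By Lemma \ref{local}(a) and Lemma \ref{poisson}, respectively,
\begin{equation}\label{W2}
|\chi W^\pm|_{1+\kappa}\le C,\qquad
|\chi W^\pm-H^\pm\rho|_{1+\kappa}\le CMT^\kappa .
\end{equation}

The substitution $\sigma\mapsto t-\sigma$ shows that
$W_t=\hat g+b\,\partial_nW$ for $\lambda>0$. By dominated convergence the
right side is continuous up to $\Gamma_T$. Hence
$\rho_t=g+b\,\partial_nW^+$. Since $W$ is even in $\lambda$, we also have
$\partial_nW^-=-\partial_nW^+$ on $\Gamma_T$. Therefore
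\[
\rho_t+\Lambda\rho-g=(b-b^+-b^-)\partial_nW^+
+b^+\partial_n(W^+-H^+\rho)-b^-\partial_n(W^--H^-\rho).
\]
From \eqref{W}, \eqref{W2} and
$|F_1F_2|_\kappa\le|F_1|_0|F_2|_\kappa+|F_1|_\kappa|F_2|_0$ we get, for
each $t$,
\[
|\rho|_{1+\kappa}+|\rho_t|_\kappa\le C,\qquad
|\rho_t+\Lambda\rho-g|_\kappa\le C(\varepsilon+MT^\kappa).
\]
By the first inequality and Lemma \ref{ext}, $\|\Lambda\rho\|_Z\le C$.

Choose first $\varepsilon$ and then $T$ so that
$C(\varepsilon+MT^\kappa)\le1/2$. Then the operator
$\mathcal A=(\partial_t+\Lambda)\mathcal K$ on $\mathcal B$ satisfies
$\|\mathcal A-I\|\le1/2$, and $\rho=\mathcal Sg:=\mathcal K\mathcal
A^{-1}g$ solves \eqref{hs}. If $g\in Z$, then
$\|\rho_t\|_Z\le\|g\|_Z+\|\Lambda\rho\|_Z\le C\|g\|_Z$. Thus
$\|\rho\|_P\le C\|g\|_Z$.
\end{proof}

\section{Reduction to a problem in the fixed domain}\label{s4}

For $\rho\in P$ put $U=H\rho$, $\xi=\chi n$ and $\Phi=x+U\xi$, so that
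$e_\rho=(\Phi,t)$. If $U$ and $\nabla U$ are uniformly small, then
$\Phi(\cdot,t)$ is a small Lipschitz perturbation of the identity, and
equals the identity for $d\ge3\delta$. In that case $e_\rho$ is a
homeomorphism of $\overline{\Omega_T}$ and a $C^1$ diffeomorphism on each
$\overline{\Omega_T^\pm}$.

On either side let $V=v\circ e_\rho$, $J=D_x\Phi$ and
$p=(\nabla v)\circ e_\rho$. The chain rule gives
\begin{equation}\label{chain}
\begin{gathered}
\nabla V=J^{\top}p,\qquad V_t=v_t\circ e_\rho+p\cdot\Phi_t,\\
D^2V=J^{\top}(D^2v\circ e_\rho)J+p\cdot D^2\Phi .
\end{gathered}
\end{equation}
Where $v\ne0$, equation \eqref{eq} is equivalent to
$v_t=a|v|^\alpha\Delta v$. With $G=(J^{\top}J)^{-1}$ and summation over
$i,j$, it becomes
\begin{equation}\label{bulk}
V_t=a|V|^\alpha G^{ij}\big(V_{x_ix_j}-p\cdot\Phi_{x_ix_j}\big)
+(p\cdot\xi)U_t,\qquad p=(J^{\top})^{-1}\nabla V .
\end{equation}

On $\Gamma$ we have $\Phi=\omega+\rho n$. The matrix $Dn$ is symmetric and
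annihilates $n$. Hence $n_\rho=n-(I+\rho Dn)^{-1}\nabla_\Gamma\rho$ is
normal to $\Phi(\Gamma,t)$, with $n_\rho\cdot n=1$, and $(n_\rho,-\rho_t)$
is normal to $S_T$. If $V=0$ on $\Gamma_T$, then $p=(p\cdot n)n_\rho$ and
$\partial_nV=(1+\partial_nU)\,p\cdot n$ there. So \eqref{stefan} is
equivalent to $V^\pm|_{\Gamma_T}=0$ together with
\begin{equation}\label{bdry}
\rho_t=-c^+q^+\partial_nV^++c^-q^-\partial_nV^-,\qquad
q^\pm=\frac{1+|(I+\rho Dn)^{-1}\nabla_\Gamma\rho|^2}{1+\partial_nU^\pm}.
\end{equation}

\section{The linearization}\label{s5}

Write $V^\pm=v_0^\pm+w^\pm$ and $\psi=(w^+,w^-,\rho)$. When $|w|<|v_0|$,
we have $a|V|^\alpha G=\mu(I+\eta)$ with $\eta=(1+w/v_0)^\alpha G-I$. So
\eqref{bulk} and \eqref{bdry} take the form
\begin{gather}
w_t^\pm-\mu^\pm\Delta w^\pm=f_0^\pm+F^\pm(\psi),\label{L1}\\
\rho_t+\Lambda\rho=\rho_1-c^+\partial_nw^++c^-\partial_nw^-+F_\Gamma(\psi).
\label{L2}
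\end{gather}
Here $f_0=\mu\Delta v_0+(\xi\cdot\nabla v_0)H\rho_1\in Y$, and
\begin{align*}
F&=\eta^{ij}\mu\big(V_{x_ix_j}-p\cdot\Phi_{x_ix_j}\big)-\mu\,p\cdot\Delta\Phi\\
&\qquad+\xi\cdot(p-\nabla v_0)\,U_t+(\xi\cdot\nabla v_0)(U_t-H\rho_1),\\
F_\Gamma&=\sum_\pm\mp\big[b^\pm(q^\pm-1+\partial_nU^\pm)
+c^\pm(q^\pm-1)\partial_nw^\pm\big].
\end{align*}
The remaining conditions are
\begin{equation}\label{L3}
w^\pm|_{\Gamma_T}=0,\qquad w^\pm|_{\Gamma_T^\pm}=h^\pm-v_0^\pm,\qquad
w^\pm(\cdot,0)=0 .
\end{equation}

Let $\mathcal M_R$ be the set of $\psi\in X^+\times X^-\times P$ such that
$w^\pm|_{\Gamma_T}=0$, $w^\pm(\cdot,0)=0$, $\rho_t(\cdot,0)=\rho_1$ and
\[
\|\psi\|:=\|\rho\|_P+\sum_\pm\big(\|w^\pm\|_X+\|\partial_nw^\pm\|_Z\big)\le R .
\]
It is complete for this norm. Fix $R$. Call a map from $\mathcal M_R$ to
$Y$ or $Z$ \emph{bounded} if its supremum and its Lipschitz constant stay
bounded as $T\to0$, and \emph{small} if both tend to zero. The product of a
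small map and a bounded map is small.

\begin{lemma}\label{nonlin}
For small $T$ the maps $F^\pm:\mathcal M_R\to Y^\pm$ and
$F_\Gamma:\mathcal M_R\to Z$ are well defined. They are small, and their
values vanish at $t=0$.
\end{lemma}

\begin{proof}
The functions
\begin{equation}\label{list}
w/v_0,\qquad\nabla w,\qquad U,\qquad\nabla U,\qquad U_t-H\rho_1
\end{equation}
are affine in $\psi$ and vanish at $t=0$. By Lemmas \ref{lower} and
\ref{ext} and by \eqref{small}, they are small in $Y$. Hence so is $J-I$.
Expanding in power series in the Banach algebra $Y$, we see that $\eta$ and
$p-\nabla v_0$ are small. Since $\Delta U=0$, the function
$\Delta\Phi=2(\nabla U\cdot\nabla)\xi+U\Delta\xi$ is small too. All these
functions vanish at $t=0$. The factors $\mu D^2V$, $\mu D^2\Phi$, $p$ and
$U_t$ are bounded, by \eqref{coef} and Lemma \ref{ext}. So each term of $F$
is a bounded factor times a small factor that vanishes at $t=0$.

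By Lemma \ref{ext}, the entries of $\rho Dn$, $\nabla_\Gamma\rho$,
$\partial_nU^\pm$ and $\partial_nw^\pm$ are bounded in $Z$. They vanish at
$t=0$. Any $g_1,g_2\in Z$ that vanish at $t=0$ satisfy
$\sup|g_i|\le T^{\kappa/(2-\alpha)}\|g_i\|_Z$, and hence
\[
\|g_1g_2\|_Z\le2T^{\kappa/(2-\alpha)}\|g_1\|_Z\|g_2\|_Z .
\]
The expressions $q^\pm-1+\partial_nU^\pm$ and $(q^\pm-1)\partial_nw^\pm$
are power series in these entries, convergent near zero and without
constant or linear terms. Thus $F_\Gamma$ is small and vanishes at $t=0$.
\end{proof}

\section{End of the proof of Theorem \ref{main}}\label{s6}

\emph{Existence.} Given $\psi\in\mathcal M_R$, let $\hat w^\pm$ solve
\eqref{L1}, \eqref{L3} with the right side $f_0^\pm+F^\pm(\psi)$. Theorem
\ref{dir} applies, because $F^\pm$ vanishes at $t=0$ and the required
conditions on $f_0^\pm$ and $h^\pm-v_0^\pm$ are exactly \eqref{comp}. Then
put
\[
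\hat\rho=\mathcal S\big(\rho_1-c^+\partial_n\hat w^++c^-\partial_n\hat w^-
+F_\Gamma(\psi)\big).
\]
Equation \eqref{hs} at $t=0$ gives $\hat\rho_t(\cdot,0)=\rho_1$.

By Theorems \ref{dir} and \ref{int}, the triple
$\hat\psi=(\hat w^+,\hat w^-,\hat\rho)$ has the form
$\psi_*+\mathcal L(F^+,F^-,F_\Gamma)$. Here $\psi_*$ does not depend on
$\psi$, the operator $\mathcal L$ is linear, and both have norms at most
$C_*$, independently of $T$ and $R$. Take $R=C_*+1$. Then
$\psi_*\in\mathcal M_R$. By Lemma \ref{nonlin}, for small $T$ the map
$\psi\mapsto\hat\psi$ is a contraction of $\mathcal M_R$ into itself. Its
fixed point solves \eqref{L1}--\eqref{L3}.

Since the functions \eqref{list} are small, $e_\rho$ is invertible as in
Section \ref{s4}, and $\pm V^\pm\asymp d$. Therefore
$v^\pm=V^\pm\circ e_\rho^{-1}$ and $u^\pm=\pm|v^\pm|^{1/m}$ give a
classical solution. The inclusion $\rho\in P$ implies \eqref{reg1}, because
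$(1+\kappa)/(2-\alpha)=1+\gamma/2$ and $\gamma/2<\kappa/(2-\alpha)$. Lemma
\ref{ext} and $V^\pm\in X^\pm$ give \eqref{reg2}.

\medskip

\emph{Other extensions.} Let $\tilde e=(\tilde\Phi,t)$ be the map built
from another extension as in the theorem, and let
$\tilde V=v\circ\tilde e$. By \eqref{chain}, the compositions of $v$,
$\nabla v$, $v_t$ and $|v|^\alpha D^2v$ with $e_\rho$ belong to $Y$. The
map $e_\rho^{-1}\circ\tilde e$ is bi-Lipschitz and preserves $t$ and
$\Gamma_T$, so it changes $d$ by a bounded factor. By \eqref{s} and
$\beta>\gamma/2$, composition with it preserves $Y$. Hence the compositions
of the same four functions with $\tilde e$ belong to $Y$, and
$|\tilde V|\asymp d$.

Now \eqref{chain}, written for $\tilde e$, shows that
$\tilde V,\nabla\tilde V,\tilde V_t\in Y$ and that
$d^\alpha D^2\tilde V=(d/|\tilde V|)^\alpha F_1+F_2$ with $F_1,F_2\in Y$.
In particular $d^\alpha D^2\tilde V$ is bounded, so $\tilde V/d\in Y$ by
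Lemma \ref{lower}. Thus $\tilde V\in X$.

\medskip

\emph{Uniqueness.} For any classical solution the maximum principle gives
$\pm u^\pm\ge0$. Put $e=u^++k$ in $Q_T^+$, $e=u^-$ in $Q_T^-$, and
$\phi=a^\pm v^\pm/m$ in $Q_T^\pm$. By the divergence theorem, \eqref{eq}
and \eqref{stefan} imply $e_t=\Delta\phi$ in $\Omega\times(0,T)$ in the
sense of distributions.

For two solutions with the same data, put
$\Theta=\int_0^t(\phi_1-\phi_2)\,dt'$. Then $e_1-e_2=\Delta\Theta$. The
function $\Theta_t=\phi_1-\phi_2$ is Lipschitz in $y$ and vanishes on
$\partial\Omega$. Hence
\[
\int_0^T\!\!\int_\Omega(e_1-e_2)(\phi_1-\phi_2)\,dy\,dt
=-\frac12\int_\Omega|\nabla\Theta(y,T)|^2\,dy\le0 .
\]
The integrand on the left is positive wherever $\phi_1\ne\phi_2$. So
$\phi_1=\phi_2$, and then $e_1=e_2$ almost everywhere. Thus the functions
$u^\pm$ and the phases of the two solutions coincide. This proves Theorem
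\ref{main}. \hfill$\square$

\end{document}
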